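\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{times}

\title{A short proof that some sets of dictionaries\\ are true co-analytic sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ana}{{\it\Sigma}^{1}_{1}}
\newcommand{\Ca}{{\it\Pi}^{1}_{1}}
\newcommand{\Borel}{{\it\Delta}^{1}_{1}}
\newcommand{\ana}{{\bf\Sigma}^{1}_{1}}
\newcommand{\ca}{{\bf\Pi}^{1}_{1}}
\newcommand{\boraxi}{{\bf\Sigma}^{0}_{\xi}}
\newcommand{\bormxi}{{\bf\Pi}^{0}_{\xi}}
\newcommand{\pf}{\noindent{\bf Proof.}~}
\newcommand{\eop}{\hfill$\square$\bigskip}
\newcommand{\pt}{\medskip\noindent$\bullet$~}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} D. Lecomte proved that the dictionaries whose $\omega$-power is effectively Borel form a true co-analytic set, and that this remains true if the Borel class is prescribed. We give a short proof, which shows that these sets are $\ca$-complete. It rests on the description of an $\omega$-power as a greatest fixed point, and on a family of dictionaries whose $\omega$-powers are either equal to one fixed open set or not Borel.}

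\section{Introduction.}

Fix an integer $n\geq 2$, identified with the set of letters $\{0,\ldots,n-1\}$. As in [Le], a subset of $n^{<\omega}$ is called a {\it dictionary}, and an element of $n^\omega$ a {\it sentence}.

\begin{defi} The {\rm $\omega$-power} of a dictionary $A$ is the set $A^\infty$ of sentences that can be written $a_0a_1a_2\ldots$ with every $a_i$ in $A$.\end{defi}

These sets come from automata theory (see [St], and the survey [FL2]). They are analytic, and O. Finkel [F1] and A. Louveau showed that they need not be Borel. Our references for classical and effective descriptive set theory are [K] and [Mo]. In [Le], D. Lecomte asked how hard it is to recognize, from $A$, the complexity of $A^\infty$. He introduced the following subsets of the Cantor space $2^{n^{<\omega}}$:
$${\it\Delta}:=\{A\mid A^\infty\in\Borel(A)\},$$
$${\it\Sigma}_\xi:=\{A\in{\it\Delta}\mid A^\infty\in\boraxi\},\qquad
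{\it\Pi}_\xi:=\{A\in{\it\Delta}\mid A^\infty\in\bormxi\}.$$
The first sentence below is his main theorem (see the introduction and Theorem 15 in [Le]). The second one comes out of our proof at no extra cost.\bigskip

\noindent{\bf Theorem.} {\it The sets ${\it\Delta}$, ${\it\Sigma}_\xi$ (for $1\leq\xi<\omega_1$) and ${\it\Pi}_\xi$ (for $2\leq\xi<\omega_1$) are co-analytic and not Borel. They are in fact $\ca$-complete for continuous reductions.}\bigskip

The only earlier proof that we know is the original one. Later work deals with the larger sets obtained by dropping the condition $A\in{\it\Delta}$. Finkel and Lecomte [FL1] proved that these are $\ca$-hard if $\xi\geq 3$, using their construction of $\omega$-powers in all Borel classes and a result of J. Saint Raymond (see also [F2]). Our proof has two parts.

\pt The upper bound is in Section 2. In [Le] it goes through a Borel choice of a decomposition for each sentence of $A^\infty$. We choose no decomposition: the equality $B=A^\infty$ amounts to two inclusions, both visibly $\Ca$ in a Borel code for $B$. As in [Le], the passage from ${\it\Delta}$ to ${\it\Sigma}_\xi$ and ${\it\Pi}_\xi$ uses Louveau's general theorem on $\Borel$ sets [Lou].

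\pt The lower bound is in Section 3. In [Le], a tree is sent to a dictionary by a map of Baire class one. For a well-founded tree, the $\omega$-power is computed by a case analysis and is then shown to be effectively Borel. The conclusion is indirect, and uses the choice of decompositions again. Here the map is continuous, all well-founded trees give {\it the same} open set, and all ill-founded trees give non-Borel sets. This handles all the sets in the Theorem at once, and requires no effective theory.

\pt Section 4, which is not needed for the Theorem, treats the remaining set ${\it\Pi}_1$.\medskip

Several ideas are borrowed. Lemma 2 is folklore, and its iteration argument occurs in the proofs of Proposition 3 and Lemma 13 in [Le]. Words that jump from a node of a tree to a later node are used in [F1] and in Theorem 12 of [Le]. Adding words that exhibit an error, in order to make the $\omega$-power simple away from the coding, is done in Theorem 15 of [Le] and in [FL1]. The latter paper also passes information across a cut by means of matching blocks. No result of these papers is used below.

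\section{When is a Borel set equal to $A^\infty$?}

\noindent{\bf Notation.} We write $s\prec t$ if $s$ is a beginning of $t$, and $s\prec_{\neq}t$ if moreover $s\neq t$. The beginning of length $k$ of $\alpha$ is $\alpha\lceil k$, and $\alpha-s$ is what remains of $\alpha$ when its beginning $s$ is deleted. For $A\subseteq n^{<\omega}$ and $B\subseteq n^\omega$, we put
$$A\cdot B:=\{a\beta\mid a\in A,\ a\neq\emptyset,\ \beta\in B\}.$$

\begin{lem} (a) If $B\subseteq A\cdot B$, then $B\subseteq A^\infty$.\smallskip

\noindent (b) $B=A^\infty$ if and only if $A^\infty\subseteq B\subseteq A\cdot B$.\end{lem}

\pf (a) If $\alpha\in B$, then $\alpha=a_0\alpha_1$, $\alpha_1=a_1\alpha_2$, and so on, with $\alpha_i\in B$ and $a_i\in A$ nonempty. Hence $\alpha=a_0a_1\ldots$\smallskip

\noindent (b) This follows from (a), since $A^\infty=A\cdot A^\infty$.\eop

We use the usual {\it Borel codes}. A code $d$ is a nonempty well-founded tree on $\omega$ with clopen subsets of $n^\omega$ attached to its terminal nodes. Any other node stands for the union of the complements of the sets at its immediate successors. Let $B_d$ be the set at the root, and $|d|$ be the rank of the root. Thus the $\boraxi$ sets are the $B_d$ with $|d|\leq\xi$. Codes are viewed as elements of $\omega^\omega$, and form a set BC. Let WO be the set of codes $\theta$ for nonzero countable ordinals $|\theta|$. We need three general facts.\medskip

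\noindent (F1) The relations ``$d\in\mbox{BC}$ and $\alpha\in B_d$'', ``$d\in\mbox{BC}$ and $\alpha\notin B_d$'' and ``$d\in\mbox{BC}$, $\theta\in\mbox{WO}$ and $|d|\leq|\theta|$'' are $\Ca$, as are BC and WO. A subset of $n^\omega$ is $\Borel(z)$ if and only if it has a code in $\Borel(z)$ (see [Mo] and [Mi]).\smallskip

\noindent (F2) (Kleene, see 4D.3 in [Mo]) If $P(d,y,z)$ is $\Ca$, then so is $\exists d\in\Borel(z)~P(d,y,z)$.\smallskip

\noindent (F3) (Louveau [Lou], see also Theorem 33.1 in [Mi], in relativized form) If $\theta\in\mbox{WO}$, then every set in ${\bf\Sigma}^0_{|\theta|}\cap\Borel(z)$ has a code $d\in\Borel(z,\theta)$ with $|d|\leq|\theta|$.

\begin{prop} The following relations in $A\subseteq n^{<\omega}$ and $\gamma,\theta\in\omega^\omega$ are $\Ca$.\smallskip

\noindent (a) $A^\infty\in\Borel(A,\gamma)$.\smallskip

\noindent (b) $\theta\in{\rm WO}$ and $A^\infty\in{\bf\Sigma}^0_{|\theta|}\cap\Borel(A,\gamma)$.\smallskip

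\noindent (c) $\theta\in{\rm WO}$ and $A^\infty\in{\bf\Pi}^0_{|\theta|}\cap\Borel(A,\gamma)$.\end{prop}

\pf The relation ``$\alpha\in A^\infty$'' is $\Ana$, since it asserts the existence of a sequence of cuts. Let $Q(A,d)$ mean that $d\in\mbox{BC}$ and $B_d=A^\infty$. By Lemma 2, $Q(A,d)$ holds exactly when $d\in\mbox{BC}$ and, for every $\alpha\in n^\omega$,
$$\big[\alpha\notin A^\infty\mbox{ or }\alpha\in B_d\big]\mbox{ and }
\big[\alpha\notin B_d\mbox{ or }\exists k>0~(\alpha\lceil k\in A\mbox{ and }\alpha-\alpha\lceil k\in B_d)\big].$$
So $Q$ is $\Ca$, by (F1). Again by (F1), (a) is equivalent to $\exists d\in\Borel(A,\gamma)~Q(A,d)$. By (F3), (b) is equivalent to the conjunction of (a), of ``$\theta\in\mbox{WO}$'', and of
$$\exists d\in\Borel(A,\gamma,\theta)~~\big[Q(A,d)\mbox{ and }|d|\leq|\theta|\big].$$
These relations are $\Ca$, by (F2). For (c), replace $B_d$ with its complement in the definition of $Q$, and apply (F3) to the complement of $A^\infty$.\eop

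\section{Open or non-Borel $\omega$-powers.}

\noindent{\bf Notation.} For $k\in\omega$, let $u_k:=10^{k+1}1$. None of these words is a beginning of another one. A sequence of integers, infinite or of finite length at least two, is coded by listing its consecutive pairs:
$$c(k_0,k_1,k_2,\ldots):=(u_{k_0}u_{k_1})(u_{k_1}u_{k_2})(u_{k_2}u_{k_3})\ldots$$
The map $c$ is one-to-one, is continuous on $\omega^\omega$, and satisfies, for $l\geq 1$ and $x\in\omega^\omega$,
\begin{equation}
c(x)=c\big(x(0),\ldots,x(l)\big)\,c\big(x(l),x(l+1),\ldots\big),
\end{equation}
\begin{equation}
c(k_0,\ldots,k_l)\prec c(x)~\Rightarrow~(k_0,\ldots,k_l)\prec x.
\end{equation}

\pt A word of $n^{<\omega}$ is {\it good} if it is a beginning of $c(x)$ for some $x\in\omega^\omega$, and {\it bad} otherwise. Let $O$ be the set of sentences having a bad beginning. It is open and contains no $c(x)$. It is also arithmetical, since the good words are the beginnings of the codes of finite sequences.

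\pt Given a binary relation $R$ on $\omega$, we define the dictionary
$$A_R:=\{w\in n^{<\omega}\mid w\mbox{ is bad}\}\cup\{c(k_0,\ldots,k_l)\mid l\geq 1\mbox{ and }k_0\,R\,k_l\}.$$
We say that $x\in\omega^\omega$ {\it follows} $R$ if there are $0=i_0<i_1<\ldots$ such that $x(i_m)\,R\,x(i_{m+1})$ for every $m$.

\begin{lem} $A_R^\infty=O\cup\{c(x)\mid x\in\omega^\omega\mbox{ follows }R\}$.\end{lem}

\pf Let $\alpha\in O$, say with $\alpha\lceil k$ bad. Then $k>0$, and $\alpha\lceil(k+1)$ is bad too. The sentences $\alpha-\alpha\lceil k$ and $\alpha-\alpha\lceil(k+1)$ cannot both begin with $10$, which is the only good word of length two. So one of them is in $O$. Thus $O\subseteq A_R\cdot O$, and $O\subseteq A_R^\infty$ by Lemma 2.

\pt If $x$ follows $R$, then (1) cuts $c(x)$ into the words $c\big(x(i_m),\ldots,x(i_{m+1})\big)$, which are in $A_R$.

\pt Conversely, let $\alpha=a_0a_1\ldots\notin O$, with all $a_m\in A_R$. As $a_0$ is good, $a_0=c(k_0,\ldots,k_l)$ with $k_0\,R\,k_l$. If $w\prec\alpha-a_0$, then $a_0w$ is a beginning of some $c(y)$, so that $w\prec c\big(k_l,y(l+1),\ldots\big)$ by (2) and (1). Therefore $\alpha-a_0$ is not in $O$, and begins with $u_{k_l}$.

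We can now repeat the argument with $\alpha-a_0=a_1a_2\ldots$, and so on. Each $a_m$ codes a finite sequence whose first term is $R$-related to its last term, and this last term is the first term of the sequence coded by $a_{m+1}$. Gluing these sequences at their common terms gives an $x$ that follows $R$, with $c(x)=\alpha$.\eop

Recall that the trees on $\omega$ form a closed subset of $2^{\omega^{<\omega}}$, in which the set of ill-founded trees is $\ana$-complete (27.1 in [K]).

\begin{thm} There is a continuous map $T\mapsto A_T$, from trees on $\omega$ to dictionaries, such that\smallskip

\noindent (a) $A_T^\infty=O$ if $T$ is well-founded,\smallskip

\noindent (b) $A_T^\infty$ is $\ana$-complete if $T$ is ill-founded.\end{thm}

\pf Enumerate $\omega^{<\omega}\times\omega^{<\omega}$ as $(s_k,t_k)_{k\in\omega}$, with $s_0=t_0=\emptyset$. We put
$$j\,R_T\,k~\Leftrightarrow~s_j\prec_{\neq}s_k\mbox{ and }t_j\prec_{\neq}t_k\mbox{ and }s_k\in T,$$
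and $A_T:=A_{R_T}$. Whether a given word is in $A_T$ depends on the membership in $T$ of at most one node, so the map is continuous.\medskip

\noindent (a) A sequence following $R_T$ would give an infinite strictly increasing chain in $T$. So there is none, and Lemma 4 applies.\medskip

\noindent (b) Fix an infinite branch $\beta$ of $T$. For a tree $S$ on $\omega$, define $x_S\in\omega^\omega$ by $x_S(k):=k$ if $t_k\in S$, and $x_S(k):=0$ otherwise. The map $S\mapsto c(x_S)$ is continuous, and by Lemma 4, $c(x_S)\in A_T^\infty$ exactly when $x_S$ follows $R_T$. It remains to see that this happens exactly when $S$ is ill-founded.

If $(i_m)$ witnesses that $x_S$ follows $R_T$, then the nodes $t_{x_S(i_m)}$, for $m\geq 1$, are nonempty, hence in $S$, and they form a strictly increasing chain. Conversely, let $\gamma$ be an infinite branch of $S$, and $k_m$ be the index of $(\beta\lceil m,\gamma\lceil m)$. Then $x_S(k_m)=k_m$, and $k_m\,R_T\,k_{m'}$ whenever $m<m'$. The $k_m$ are distinct, so $(k_m)$ has a strictly increasing subsequence starting with $k_0=0$. It witnesses that $x_S$ follows $R_T$.\eop

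\noindent{\bf Proof of the Theorem.} Let ${\cal X}$ be one of the sets in the statement. It is co-analytic by Proposition 3: take $\gamma:=0^\infty$ and a fixed $\theta$ with $|\theta|=\xi$. The set $O$ is $\Borel$, is $\boraxi$ for $\xi\geq 1$, and is $\bormxi$ for $\xi\geq 2$. So ${\cal X}$ contains every $A$ with $A^\infty=O$, and it contains no $A$ for which $A^\infty$ is not Borel. By Theorem 5,
$$T\mbox{ is well-founded}~\Leftrightarrow~A_T\in{\cal X}.$$
Hence ${\cal X}$ is $\ca$-complete, and in particular not Borel.\eop

\noindent{\bf Remarks.} (1) We also recover the finer assertions of Theorem 15 in [Le]. By Proposition 3, ${\it\Delta}$ is lightface $\Ca$, as are ${\it\Sigma}_\xi$ and ${\it\Pi}_\xi$ for recursive $\xi$. The $\Ca$ sets of triples in (b) and (c) of that proposition are not Borel, since they have ${\it\Sigma}_2$ and ${\it\Pi}_2$ as sections.\smallskip

\noindent (2) The same reduction shows that $\{A\mid A^\infty\in{\bf\Gamma}\}$ is $\ca$-hard for every class ${\bf\Gamma}$ of Borel sets containing the open sets. This contains the hardness result of [FL1] quoted in the introduction.

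\section{Closed $\omega$-powers.}

The set ${\it\Pi}_1$ is shown in [Le] to be co-analytic and not ${\bf\Pi}^0_2$. Lemma 2 helps to find its exact complexity.

\begin{prop} ${\it\Pi}_1=\{A\mid A^\infty\mbox{ is closed}\}$, and this set is $\ca$-complete.\end{prop}

\pf A sentence is in the closure $F_A$ of $A^\infty$ exactly when each of its beginnings can be extended to a finite concatenation of words of $A$. So $F_A$ is arithmetical in $A$, which gives the equality. By Lemma 2, $A^\infty$ is closed if and only if $F_A\subseteq A\cdot F_A$, and this is a $\Ca$ condition.

\pt For a finite or infinite sequence $t$ of integers, let $\psi(t):=11\,0^{t(0)+1}1\,0^{t(1)+1}1\ldots$, with $\psi(\emptyset)=11$. To a tree $T$ we associate, continuously, the dictionary $A:=\{0\}\cup\{\psi(t)0\mid t\in T\}$.

If $\beta$ is an infinite branch of $T$, then $\psi(\beta)$ is the limit of the sentences $\psi(\beta\lceil m)0^\infty\in A^\infty$. It has infinitely many $1$'s and only one occurrence of $11$, so it is not in $A^\infty$. Thus $A^\infty$ is not closed.

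Now let $T$ be well-founded, and $\alpha$ be the limit of sentences $a_j\alpha_j$, with $a_j\in A$ and $\alpha_j\in A^\infty$. We check that $\alpha\in A\cdot F_A$. This is clear if $(a_j)$ has a constant subsequence. Otherwise the length of $a_j$ tends to infinity, so each beginning of $\alpha$ is a beginning of $\psi(t)$ for some $t\in T$. If $\alpha$ had infinitely many $1$'s, it would be $\psi(\beta)$ for an infinite branch $\beta$ of $T$. So $\alpha=\psi(t)0^\infty$ for some $t\in T$, and $\alpha\in A^\infty\subseteq A\cdot F_A$. Thus $A^\infty$ is closed.\eop

\section{References.}

\noindent [F1]\ \ O. Finkel, {\it Borel hierarchy and omega context free languages}, Theoret. Comput. Sci. 290, 3 (2003), 1385--1405

\noindent [F2]\ \ O. Finkel, {\it On some sets of dictionaries whose $\omega$-powers have a given complexity}, Math. Log. Quart. 56, 5 (2010), 452--460

\noindent [FL1]\ \ O. Finkel and D. Lecomte, {\it Classical and effective descriptive complexities of $\omega$-powers}, Ann. Pure Appl. Logic 160 (2009), 163--191

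\noindent [FL2]\ \ O. Finkel and D. Lecomte, {\it Descriptive set theory and $\omega$-powers of finitary languages}, arXiv:2007.08636 (2020)

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [Le]\ \ D. Lecomte, {\it $\omega$-powers and descriptive set theory}, J. Symbolic Logic 70, 4 (2005), 1210--1232

\noindent [Lou]\ \ A. Louveau, {\it A separation theorem for $\Ana$ sets}, Trans. Amer. Math. Soc. 260 (1980), 363--378

\noindent [Mi]\ \ A. W. Miller, {\it Descriptive Set Theory and Forcing}, Lecture Notes in Logic 4, Springer-Verlag, 1995

\noindent [Mo]\ \ Y. N. Moschovakis, {\it Descriptive Set Theory}, North-Holland, 1980

\noindent [St]\ \ L. Staiger, {\it $\omega$-languages}, in Handbook of Formal Languages, Vol. 3, Springer-Verlag, 1997

\end{document}
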